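\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Glassy light breaks replica symmetry on every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the glass phase of the random laser model of Angelani, Conti, Ruocco
and Zamponi without a replica ansatz. We prove that one-step replica symmetry
breaking is exact in an interval of temperatures below a discontinuous
transition and that, contrary to the original prediction, it is unstable at
strong pumping. At every temperature $T$ in the glass phase, the Parisi function
equals $T/\sqrt{q_*-q+T^2}$ up to absolute constant factors, where $q_*$ is the
largest overlap. The hierarchy of mode-locked states therefore has at least of
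order $\log(1/T)$ levels, and no fixed number of breaking steps solves the model.
\end{abstract}

\maketitle

Mode locking can be viewed as an ordering transition of the phases of the cavity
modes, with the pump acting as an inverse temperature \cite{GF}. Angelani, Conti,
Ruocco and Zamponi carried this idea over to random lasers \cite{ACRZ,ACRZ2}.
They arrived at a spin glass of planar spins with four-body couplings, solved it
with a one-step replica symmetry breaking ({\sc 1rsb}) ansatz, and reported that
this solution is stable at all temperatures. Later work added biased couplings
\cite{LCFAR}, fluctuating amplitudes \cite{ACCL} and frequency matching
\cite{NGLP}, and signatures of replica symmetry breaking were measured
\cite{Gho}. The theory in these papers rests on replicas and simulations.

Much more has been proved for Ising spins. The number of levels is infinite at
zero temperature \cite{ACZ}, and the Sherrington-Kirkpatrick model has continuous
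breaking throughout its glass phase \cite{Lop}. The pure $p$-spin model has the
two transitions predicted by Gardner \cite{Gar,Zhou}. The finer law
$x(q)\propto T/\sqrt{1-q}$ for the Parisi function is known from replica studies
of the Sherrington-Kirkpatrick model \cite{VTP,Pan}. For vector spins there is a
rigorous variational formula for the free energy \cite{Pvec,CM,CI}, but to our
knowledge its optimizer has not been identified in the glass phase of the laser.
The Ising results do not decide the matter: replica calculations for $p$-spin
models with four-component spins find stable minima even at zero temperature
\cite{FNR}.

In this Letter we prove that the {\sc 1rsb} phase of Ref.~\cite{ACRZ} exists and
that it ends at a positive temperature. We then determine the Parisi function, up
to constant factors, in the whole glass phase. The instability comes from modes
in a weak local field $h$. As usual for vector spins \cite{FNR}, stability
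involves the average of $|h|^{-2}$, and for two components this average diverges
logarithmically. We show that the logarithm forces a new level of breaking on
each scale of $|h|$.

We consider $N$ phases with Hamiltonian
\beq
H(\varphi)=N^{-3/2}\sum_{j,k,l,n}\Re\big[J_{jkln}\,
e^{i(\varphi_j+\varphi_k-\varphi_l-\varphi_n)}\big].
\eeq
The $J$ are independent centered Gaussians with $\overline{|J|^2}=1$, either all
circular complex or all real. For two configurations let
$Q=N^{-1}\sum_je^{i(\varphi_j-\varphi'_j)}$ and
$R=N^{-1}\sum_je^{i(\varphi_j+\varphi'_j)}$. The covariance of $H$ is $N\xi$,
with $\xi=|Q|^4/2$ for complex couplings and $\xi=(|Q|^4+|R|^4)/2$ for real ones.
With $\beta=1/T$ and $d\varphi$ the normalized uniform measure, put
\beq\label{Z}
Z=\int d\varphi\,\exp\Big[-\beta H-\frac{\beta^2}{2}
\Big(\overline{H^2}-\frac N2\Big)\Big].
\eeq
For complex couplings the second term in the exponent is identically zero, and
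$Z$ is the ordinary partition function. For real couplings this term is
proportional to $|N^{-1}\sum_je^{2i\varphi_j}|^4$. It vanishes in the sector
treated in Refs.~\cite{ACRZ,ACRZ2}, where the couplings are real and $R=0$ is
assumed. All our results hold for both kinds of couplings, with the definition
(\ref{Z}).

The order parameter is a probability measure $\mu$ for the overlap $q$, with
Parisi function $x(q)=\mu([0,q])$. It is convenient to allow $q\in[0,2]$; the
optimal measure will live on $[0,1)$. We use the variable $t=2\beta^2q^3$, with
inverse $q(t)$, and write $m(t)=x(q(t))$. We call $t$ a support point if $q(t)$
is in the support of $\mu$. The largest one is $t_*$, and $q_*=q(t_*)$. For
$h\in\mathbb R^2$ let
\beq\label{pde}
\partial_t\Phi+\tfrac12\Delta\Phi+\tfrac12m(t)|\nabla\Phi|^2=0,\qquad
\Phi(t,h)=\log I_0(|h|)-t/2\quad(t\ge t_*),
\eeq
where $I_\nu$ is the modified Bessel function. We will see that
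\beq\label{parisi}
\lim_{N\to\infty}\frac{\overline{\log Z}}N=\min_\mu\PP(\mu),\qquad
\PP(\mu)=\frac{\beta^2}4+\frac{3\beta^2}4\int q^4d\mu+\Phi(0,0),
\eeq
with a unique minimizer. For $\mu=m\delta_0+(1-m)\delta_q$ one finds
\beq\label{1rsb}
\PP=\frac{\beta^2}4\big[1+3(1-m)q^4-4q^3\big]
+\frac1m\log\int_0^\infty dz\,z\,e^{-z^2/2}I_0\big(\beta\sqrt{2q^3}\,z\big)^m ,
\eeq
which is $-\beta$ times the {\sc 1rsb} free energy of Ref.~\cite{ACRZ}. With $W$
a standard planar Brownian motion, define $T_c=1/\beta_c$ by
\beq\label{Tc}
(2\beta_c^2)^{-1/3}=\max_{t>0}\frac{4}{3t^{4/3}}\int_0^t\Gamma_0(s)\,ds,\qquad
\Gamma_0(t)=e^{-t/2}\,\E\frac{I_1(|W_t|)^2}{I_0(|W_t|)} .
\eeq
Our results are the following.

{\it i) The minimizer is $\delta_0$ if and only if $T\ge T_c$. There is $T_1<T_c$
such that for $T_1<T<T_c$ it is $m\delta_0+(1-m)\delta_q$ with $0<m<1$. As
$T\uparrow T_c$, $m\to1$ and $q\to q_c>0$.}

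{\it ii) Below some positive temperature, every stationary point of
Eq.~(\ref{1rsb}) with $q>0$ and $0<m<1$ violates the replicon stability
condition.}

{\it iii) There are absolute constants $c,K>0$ such that, for all $0<T<T_c$ and
$0\le q\le q_*$, the minimizer satisfies}
\beq\label{law}
\frac{c\,T}{\sqrt{q_*-q+T^2}}\ \le\ x(q)\ \le\ \frac{K\,T}{\sqrt{q_*-q+T^2}} .
\eeq

In the proofs $c$ and $K$ denote positive absolute constants that may change from
line to line.

We start by deducing Eq.~(\ref{parisi}) from known results. Regard $\xi$ as a
function of the $2\times2$ overlap matrix of the vectors
$(\cos\varphi_j,\sin\varphi_j)$. It is convex on positive semidefinite matrices.
For such $\xi$, Proposition~8.1 of Ref.~\cite{CM}, restated as Theorem~1.1 of
Ref.~\cite{CI}, gives
\beq\label{CM}
\lim_{N\to\infty}\frac{\overline{\log Z}}N=\frac{\beta^2}4+
\inf_p\Big\{\Psi\big(\beta^2\nabla\xi(p)\big)+\frac{\beta^2}2
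\int_0^1\big[p\cdot\nabla\xi(p)-\xi(p)\big]du\Big\}.
\eeq
Here $p(u)$, $0\le u<1$, is a nondecreasing path of positive semidefinite
matrices of Frobenius norm at most one. The functional $\Psi$ is the mean
log-partition function of one spin in a hierarchical Gaussian field with the
given covariance path, half the variance being subtracted in the exponent. It is
Lipschitz in $L^1$. For a path $t(u)\,\mathrm{Id}$ it equals $\Phi(0,0)$, where
$m$ is the distribution function of $t(u)$.

For complex couplings $\xi=q^4/2$ with $q=\tr p$, so that
$\beta^2\nabla\xi=2\beta^2q^3\,\mathrm{Id}$ and Eq.~(\ref{CM}) becomes
Eq.~(\ref{parisi}). For real couplings $\xi$ is strictly convex and superlinear
on symmetric matrices. The main theorem of Ref.~\cite{CI} then says that the
optimal path is unique once $\epsilon u\,\mathrm{Id}$, $\epsilon>0$, is added to
the argument of $\Psi$. A unique optimizer is rotation invariant, so
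$p=q\,\mathrm{Id}/2$. On these matrices the two functions $\xi$ and their
gradients coincide, and $\epsilon\to0$ gives Eq.~(\ref{parisi}) again. In both
cases the norm constraint reads $q\le\sqrt2$ and will prove inactive.

We use the standard calculus of the Parisi equation \cite{AC,JT}, whose vector
version is in Ref.~\cite{Chen}. The spatial derivatives of $\Phi$ are bounded and
depend continuously on $m\in L^1$, and $|\nabla\Phi|<1$. Define the local field by
$dh_t=m\nabla\Phi\,dt+dW_t$, $h_0=0$, and let $\chi=\nabla^2\Phi$. Along this
process It\^o's formula gives
\beq\label{ito}
d(\nabla\Phi)=\chi\,dW,\qquad d\chi=\nabla^3\Phi\,dW-m\chi^2dt .
\eeq
Hence $\Gamma(t)=\E|\nabla\Phi(t,h_t)|^2$ satisfies, with Frobenius norms,
\beq\label{Gamma}
\Gamma'=\E\|\chi\|^2,\qquad
\Gamma''=\E\|\nabla^3\Phi\|^2-2m\,\E\tr\chi^3\quad\text{a.e.}
\eeq
Up to a constant, $\Phi(0,0)$ is the maximum over bounded adapted controls $v$ of
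\[
\E\Big[\log I_0\Big(\Big|W_{\bar t}+\int_0^{\bar t}mv\,dt\Big|\Big)
-\frac12\int_0^{\bar t}m|v|^2dt\Big],\qquad \bar t=16\beta^2,
\]
attained at $v=\nabla\Phi(t,h_t)$. Thus $\PP$ is convex in $m$. It is strictly
convex, because $\log I_0(|h|)$ is, and because the optimal control has
$\E|\int\delta m\,v\,dt|^2=\int\Gamma'(s)(\int_s^{\bar t}\delta m)^2ds>0$ for
$\delta m\neq0$. The first variation is $\frac12\int\delta m\,g\,dt$, where
\beq
g(t)=\Gamma(t)-q(t),\qquad G(t)=\int_0^tg(s)\,ds .
\eeq
So $\mu$ is the minimizer if and only if all its support points maximize $G$.
Since $\Gamma<1$, this forces $q_*<1$, and every support point $a>0$ obeys
\beq\label{opt}
G(a)=\max G,\qquad g(a)=0,\qquad g'(a)\le0 .
\eeq
The last inequality, $3a\Gamma'(a)\le q(a)$, is the replicon condition.

Next we collect some bounds valid for every $\mu$. Put $r=|h|$, $B=\partial_r\Phi$
and $S=B/r$. A prime on $B$ or $S$ means $\partial_r$. The eigenvalues of $\chi$
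are $B'$ and $S$, and $\|\nabla^3\Phi\|^2=B''^2+3S'^2$. We claim that
\beq\label{shape}
0\le B'\le S\le 1/r,\qquad 3S'\le B''\le0 .
\eeq
Let $S_1=S'/r$, $S_2=S_1'/r$ and $U=B''/r=3S_1+r^2S_2$. These are bounded smooth
even functions of $r$. Write $\LL_n=\partial_t+\frac12\Delta_n+mB\partial_r$, with
$\Delta_n$ the radial Laplacian in $n$ dimensions. Differentiating
Eq.~(\ref{pde}) gives
\beq\label{system}
\begin{aligned}
(\LL_4+mS)S&=0, & [\LL_6+m(3S+B')]S_1&=0,\\
[\LL_8+3m(S+B')]S_2&=-6mS_1^2,\qquad & [\LL_4+m(S+3B')]U&=S_2 .
\end{aligned}
\eeq
By the Feynman-Kac formula, applied to these equations in turn, the signs $S>0$,
$S_1\le0$, $S_2\ge0$, $U\le0$ propagate backward from $t_*$. At $t_*$ we have
$S=\sum_k2/(r^2+j_k^2)$, where $j_k$ are the positive zeros of $J_0$, and this
gives the first three signs. Also $B'=1-S-B^2$ at $t_*$, so that
$B'''=2S_1-2B'^2<0$ at any zero of $B''$. Since $B''<0$ for small $r>0$, it stays
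negative. Finally, a positive concave $B$ is nondecreasing, and
Eq.~(\ref{shape}) follows.

At $t_*$ one has $\tr\chi=1-B^2$. Equation~(\ref{ito}) therefore gives,
conditionally on $h_t=h$,
\beq\label{trace}
\tr\chi(t,h)=\E\Big[1-B(t_*,|h_{t_*}|)^2+\int_t^{t_*}m\|\chi\|^2ds\Big]
\ge m(t)\big[1-B(t,r)^2\big].
\eeq
As $\tr\chi\le2S$ and $1-B^2\ge1-rS$, we obtain the first of the bounds
\beq\label{Slow}
S\ge\frac1{r+2/m(t)},\qquad S\ge\frac1{r+3\ell(t)},\qquad
\text{where }\ \ell(t)=\sqrt{1+t_*-t}.
\eeq
For the second, note that $(\partial_t+\frac12\Delta_4)S=-mSB'\le0$. So $S$
dominates the four-dimensional heat evolution of its terminal value, which is at
least $1/(r+2)$, and Jensen's inequality applies.

The drift of $h_t$ points outward. Given $h_a$, the radius $|h_t|$ therefore
stochastically dominates $|h_a+W_{t-a}|$. Since $1-B^2\le2/(mr)$ by
Eq.~(\ref{trace}), we get
\beq\label{defect}
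1-\Gamma(t)\le\frac{K}{m(t)\sqrt t}.
\eeq
The density $\rho_t$ of $h_t$ has the further property that
\beq\label{mono}
\rho_t(r)\,e^{-m(t)r}\ \text{ is nonincreasing in }r .
\eeq
Indeed, for a step function $m$, the function $\rho_te^{-m\Phi}$ starts from a
point mass and solves the heat equation between jumps. At a jump it is multiplied
by a radially decreasing factor. It is thus radially nonincreasing, and so is
$\Phi-r$. General $m$ follows by approximation.

Suppose now that $g(a)=0$ and $g'(a)\le0$ at some $a>0$. Since $S$ decreases with
$r$, Chebyshev's association inequality gives
$\Gamma(a)=\E[r^2S^2]\le\E|h_a|^2\,\Gamma'(a)\le\E|h_a|^2\,\Gamma(a)/(3a)$. Hence
\beq\label{atom}
\sqrt{3a}\le\big(\E|h_a|^2\big)^{1/2}\le\sqrt{2a}+\int_0^am\,dt,
\qquad\text{so that}\qquad m(a^-)\sqrt a\ge\sqrt3-\sqrt2 .
\eeq
In particular $a\ge c$. A minimizer other than $\delta_0$ thus has a smallest
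positive support point, and it has an atom at zero of mass
$m(0)\ge c/\sqrt{t_*}$.

We can now prove i). For $\mu=\delta_0$ we have $\Gamma=\Gamma_0$ and
$g=\Gamma_0-\kappa t^\nu$, with $\nu=1/3$ and $\kappa=(2\beta^2)^{-1/3}$. We first
show that this function has at most two positive zeros, counted with
multiplicity. Termwise integration gives
$\E[|W_t|^\nu I_\nu(|W_t|)]=t^\nu e^{t/2}$, so
\beq
t\,e^{t/2}g(t)=\int_0^\infty e^{-r^2/2t}\,r^{1+\nu}I_\nu(r)\,
[\Lambda(r)-\kappa]\,dr,\qquad \Lambda=\frac{I_1^2}{r^\nu I_0I_\nu}.
\eeq
A Laplace transform has at most as many real zeros, with multiplicity, as its
integrand has sign changes \cite{PS}. It is therefore enough that
$r\Lambda'/\Lambda$ be decreasing. With $y_\alpha=rI_\alpha'/I_\alpha$ we have
$r\Lambda'/\Lambda=(y_1-y_0)+(y_1-y_\nu)-\nu$. Each $y_\alpha$ has a positive
derivative, because $I_\alpha$ is a sum of powers with positive coefficients. By
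Bessel's equation, $d=y_1-y_\alpha$ with $0\le\alpha<1$ obeys
\[
rd'=1-\alpha^2-d\,(y_1+y_\alpha).
\]
Since $y_\alpha=\alpha+r^2/(2\alpha+2)+\dots$, we have $d'<0$ for small $r$. At a
first zero of $d'$ we would have $d>0$ and $rd''=-d\,(y_1+y_\alpha)'<0$, which is
impossible. This proves the bound on the zeros.

The maximum in Eq.~(\ref{Tc}) is attained at some $t_c>0$, since
$\Gamma_0\le\min(Kt,1)$. For $\beta\le\beta_c$ we have $G\le0$, so $\delta_0$ is
optimal. At $\beta_c$ we have $G(t_c)=g(t_c)=0$, which are the stationarity
conditions of Eq.~(\ref{1rsb}) as $m\to1$, and $q_c=\Gamma_0(t_c)\in(0,1)$. For
$\beta>\beta_c$ we have $G(t_c)>0$, so $\delta_0$ is not optimal.

At $\beta_c$, Rolle's theorem provides a second zero of $g$ in $(0,t_c)$. These
two zeros are then simple, and there are no others. So $G$ is maximal only at $0$
and $t_c$, and $g'(t_c)<0$. As $\beta\downarrow\beta_c$ the minimizer tends weakly
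to $\delta_0$, by uniqueness, and $\Gamma,\Gamma'$ converge uniformly. By
Eqs.~(\ref{opt}) and (\ref{atom}), all positive support points approach $t_c$.
They are zeros of $g$, which is strictly decreasing near $t_c$. Hence there is
exactly one, and i) is proved.

To prove ii), take a stationary point of Eq.~(\ref{1rsb}) and let
$b=2\beta^2q^3$. Stationarity means $g(b)=G(b)=0$. Then
$\int_0^b(1-\Gamma)\,dt=b-\frac34bq\ge b/4$, and Eq.~(\ref{defect}) gives
$m\sqrt b\le K$. The density of $h_b$ relative to $W_b$ is $I_0^m/\E I_0^m$. It is
at least $c$, because $1\le I_0(r)\le e^r$. By Eq.~(\ref{Slow}),
\beq\label{log}
b\,\Gamma'(b)\ge c\int_0^{\sqrt b}\frac{r\,dr}{(r+2)^2},
\eeq
which grows like $\log b$. If the replicon condition holds, the left side is at
most $1/3$, so $b\le K$. Equation~(\ref{atom}) gives $b\ge c$, and then
$q=\Gamma(b)\ge c$ by the same density bound. Thus $\beta^2=b/(2q^3)\le K$, which
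proves ii).

We turn to iii), and from now on $\mu$ is the minimizer. For bounded $\beta$,
Eq.~(\ref{law}) follows from $c/\sqrt{t_*}\le m\le1$. So we may take $\beta$
large. If $a$ is a support point with $q(a)\le1/2$, then $G(2\beta^2)\le G(a)$ and
Eq.~(\ref{defect}) imply
\beq\label{bulk}
c\beta^2\le\int_a^{2\beta^2}(1-q)\,dt\le\int_a^{2\beta^2}(1-\Gamma)\,dt
\le\frac{K\beta}{m(a)},\qquad\text{so that}\qquad m(a)\le\frac K\beta .
\eeq
In particular $q_*>1/2$. Let instead $a$ be the first support point with
$q(a)\ge1/2$. Since $g$ vanishes on the support of $dm$, we have
$\int_a^{t_*}mg'\,dt=0$. Averaging Eq.~(\ref{trace}) gives
\[
1-q_*+\int_a^{t_*}mq'\,dt=\E\tr\chi(a,h_a)\le\sqrt{2\Gamma'(a)}
\le\sqrt{2q'(a)}\le K/\beta .
\]
As $q'\ge1/(6\beta^2)$, this and Eq.~(\ref{bulk}) yield
\beq\label{moment}
\int_0^{t_*}m\,dt\le K\beta,\qquad \E|h_t|\le K\beta\quad(t\le t_*).
\eeq
Because $q_*>1/2$, the quantity $\ell^2$ is comparable to $1+\beta^2(q_*-q)$.
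Equation~(\ref{law}) is therefore equivalent to $c\le m\ell\le K$ on $[0,t_*]$.

We begin with the upper bound. The idea is that a large $m$ pushes the fields
outward and makes $\Gamma'$ fall too quickly. Let $a<t_*$ be a support point with
$q(a)\ge1/2$, and put
\[
m_a=m(a),\quad \tau=t_*-a,\quad \theta=m_a^2\tau,\quad z=m_a|h_a|,\quad
V=\E\Big[\int_a^{t_*}\|\chi\|^2dt\,\Big|\,h_a\Big].
\]
By Eq.~(\ref{ito}), $V\le1$, and by Eq.~(\ref{Slow}),
$\tau\|\chi(a,h_a)\|^2\ge\theta/(z+2)^2$. We claim that, for $\theta$ above an
absolute constant $\theta_0$,
\beq\label{drop}
\frac{\theta}{(z+2)^2}-V\ge\frac{\theta^2}{16(z+\theta)^3}.
\eeq

In the time $s=m_a^2(t-a)$, the process $Y=m_a|h_t|$ has unit diffusion
coefficient, and by Eq.~(\ref{Slow}) its drift is at least $1/2$ when $Y\ge2$.
Concavity gives $B'(r)\le\frac2r[1-B(r/2)]\le8/[r(m_ar+4)]$. Hence, for $Y>2$,
\[
m_a^{-2}\|\chi\|^2\le Y^{-2}(1+4/Y)\le(Y-2)^{-2}.
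\]
The function $F(\sigma,Y)=\int_0^\sigma(Y-2+s/4)^{-2}ds$ decreases in $Y$. It
satisfies $-F_\sigma+\frac14F_Y=-(Y-2)^{-2}$, and $F_{YY}\le\frac12|F_Y|$ for
$Y\ge8$. By It\^o's formula for $F(\theta-s,Y)$, the part of $V$ collected before
$Y$ reaches $8$ is at most $F(\theta,z)$. That level is reached with probability
at most $e^{8-z}$, and the expected contribution afterwards is at most one. So, for
$z\ge8$,
\[
V\le\frac{\theta}{(z-2)(z-2+\theta/4)}+e^{8-z}.
\]
For $z\ge18$ we have $(z+2)^2\le(z-2)(z+7)$. If also $\theta\ge72$, the left side
of Eq.~(\ref{drop}) is at least $\theta^2/[8(z+2)^2(z+\theta)]-e^{8-z}$. This
proves the claim for $z\ge z_0$, with $z_0$ an absolute constant. For $z<z_0$ it
follows from $V\le1$ once $\theta\ge2(z_0+2)^2$.

We average Eq.~(\ref{drop}) over $h_a$, using Jensen's inequality and
Eq.~(\ref{moment}). Together with Eq.~(\ref{opt}) at $a$ and $t_*$, this gives
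\[
c\,\frac{m_a\tau^2}{\beta^3}\le\tau\Gamma'(a)-[\Gamma(t_*)-\Gamma(a)]
\le\tau q'(a)-[q_*-q(a)]\le K\frac{\tau^2}{\beta^4}.
\]
So either $m_a^2\tau\le\theta_0$ or $m_a\le K/\beta$. With Eq.~(\ref{bulk}) and
$m\le1$, we conclude that $m\ell\le K$ at every support point. Between support
points $m$ is constant and $\ell$ decreases. Therefore
\beq\label{upper}
m(t)\,\ell(t)\le K\qquad(0\le t\le t_*).
\eeq

The lower bound needs estimates of $g''$. We first note that
\beq\label{reg}
\|\chi\|\le\frac K{r+\ell},\qquad\|\nabla^3\Phi\|\le\frac K{(r+\ell)^2}.
\eeq
For $r\ge\ell$ this follows from Eq.~(\ref{shape}), since $|S'|=(S-B')/r$. For
$r<\ell$, observe that $v=\nabla\Phi$ obeys $|v|\le1$ and
$\partial_tv+\frac12\Delta v+m(v\cdot\nabla)v=0$. On the interval
$[t,t+\ell(t)^2/2]$ we have $m\le K/\ell(t)$ by Eq.~(\ref{upper}). After rescaling
lengths by $\ell(t)$ and times by $\ell(t)^2$, the coefficient is bounded, and
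the usual parabolic estimates bound the first two derivatives of $v$ by absolute
constants.

Define $M_k(t)=\E(|h_t|+\ell(t))^{-k}$. On $[t_*/2,t_*]$ we have
$0<-q''\le K\beta^{-4}\le KM_4$, by Eq.~(\ref{moment}). Equations~(\ref{Gamma}),
(\ref{Slow}) and (\ref{reg}) then give, on this interval,
\beq\label{g2}
3\,\E S'^2-KmM_3\ \le\ g''\ \le\ KM_4-c\,mM_3 .
\eeq
Fix $a\ge t_*/2$ with $\ell_a=\ell(a)\ge2$, and put $m_a=m(a)$ and
$D=\ell_a^2M_4(a)$. For $a\le t\le t_*$ we claim that
\beq\label{prop}
M_4(t)\le KD/\ell^2,\qquad cM_3(a)\le M_3(t)\le KM_3(a)+KD/\ell .
\eeq
The lower bound is Jensen's inequality given $h_a$, since the mean displacement
is at most $K\ell_a$ by Eq.~(\ref{upper}). For the upper bounds we may replace
$h_t$ by $y=h_a+W_{t-a}$. If $\ell\ge\ell_a/2$, then
$|h_a|+\ell_a\le K(|y|+\ell)(1+|W_{t-a}|/\ell_a)$, whence $M_k(t)\le KM_k(a)$.
Otherwise $\frac34\ell_a^2\le t-a\le\ell_a^2$. The region
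$|y|\ge(|h_a|+\ell_a)/2$ contributes at most $KM_k(a)$. On its complement the
Gaussian kernel is at most $K\ell_a^2(|h_a|+\ell_a)^{-4}$, and
$\int(|y|+\ell)^{-k}d^2y\le K\ell^{2-k}$ for $k=3,4$. This proves
Eq.~(\ref{prop}).

Assume in addition that $a$ is a support point or that $a=t_*/2$. Then
\beq\label{start}
g'(a)\ge-KD,\qquad m_aM_3(a)\le KM_4(a),\qquad
\Pr(|h_a|\le\ell_a)\ge cD\ell_a^2 .
\eeq
For a support point, insert Eqs.~(\ref{g2}) and (\ref{prop}) into
\[
0=g(t_*)-g(a)=(t_*-a)g'(a)+\int_a^{t_*}(t_*-t)g''dt .
\]
This gives $0\le-g'(a)\le KD-c\,m_aM_3(a)\ell_a^2$, which contains the first two
bounds. For $a=t_*/2$ they are immediate, because $\ell_a$ is of order $\beta$,
$M_k(a)$ is of order $\beta^{-k}$, $m_a\le K/\beta$ and $g'\ge-q'$. The second
bound shows that radii above $2K/m_a$ contribute at most half of $M_4(a)$. For
$\ell_a\le r\le2K/m_a$, Eq.~(\ref{mono}) bounds $\rho_a(r)$ by a constant times
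$\Pr(|h_a|\le\ell_a)/\ell_a^2$. Hence
$M_4(a)\le K\ell_a^{-4}\Pr(|h_a|\le\ell_a)$, which is the third bound.

We are ready to bound $m\ell$ from below. Let $\epsilon>0$ be small; the constants
$c,K$ will not depend on it. By Eq.~(\ref{atom}), $m\ell\ge\epsilon$ on
$[0,t_*/2]$. Suppose that
\beq\label{absurd}
m(t_0)\,\ell(t_0)<\epsilon\,e^{-1/\epsilon}\qquad\text{for some }t_0<t_* .
\eeq
Let $t_1$ be the last time before $t_0$ at which $m\ell\ge\epsilon$. It exists
because $m$ is upper semicontinuous. Let $a$ be the larger of $t_*/2$ and the last
support point not exceeding $t_1$. Then $m$ is constant on $[a,t_1]$, and
$\delta=m_a\ell_a$ lies in $[\epsilon,K]$. Since $m(t_0)\ge m_a$, we have
$\ell(t_0)<e^{-1/\epsilon}\ell_a$. So Eq.~(\ref{start}) applies, and there is
$t_2\in(a,t_0)$ with $\ell(t_2)=e^{-1/\epsilon}\ell_a$. On $[a,t_2]$ we have
$m\ell\le\max(\delta\ell/\ell_a,\epsilon)\le\delta$. Using $dt=-2\ell\,d\ell$, we
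find
\beq\label{cost}
\int_a^{t_2}\frac m\ell\,dt\le2\delta+2\le K,\qquad
\int_a^{t_2}m\,dt\le2m_a\ell_a^2,\qquad \int_a^{t_2}mM_3\,dt\le KD .
\eeq
The third bound follows from the first two and Eqs.~(\ref{prop}) and
(\ref{start}).

On this interval the drift is too weak to remove the small fields. Take
$t\in[a,t_2]$ with $8\ell(t)\le\ell_a$, and points $y_0,y$ in the disk of radius
$\ell_a$. Let $X$ be the Brownian bridge from $(a,y_0)$ to $(t,y)$. By Girsanov's
formula and Jensen's inequality, the transition density of $h$ between these
points is at least the Gaussian one times
\[
\exp\Big[-\int_a^tm(s)\frac{\E|y-X_s|}{t-s}\,ds-\frac12\int_a^tm^2ds\Big].
\]
Here $\E|y-X_s|\le K\sqrt{t-s}$. In the first integral, the range
$t-s\le\ell(t)^2$ contributes at most $Km(t)\ell(t)$. In the remaining range
$2(t-s)\ge\ell(s)^2$, so it contributes at most $K\int m/\ell$. Also
$m^2\le Km/\ell$. By Eq.~(\ref{cost}) the exponent is bounded, and the transition
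density is at least $c/\ell_a^2$. With Eq.~(\ref{start}) we obtain $\rho_t\ge cD$
for $r\le8\ell$.

Equations~(\ref{shape}) and (\ref{Slow}) give
$S(t,\ell)-S(t,8\ell)\ge1/(8\ell)$. By the Cauchy-Schwarz inequality,
$\int_\ell^{8\ell}S'^2\,r\,dr\ge c/\ell^2$, and so $\E S'^2\ge cD/\ell^2$.
Integrating the lower bound in Eq.~(\ref{g2}) from $a$ to $t_2$ now produces the
logarithm:
\beq\label{gain}
g'(t_2)\ge cD\log\frac{\ell_a}{8\ell(t_2)}-KD\ge\Big(\frac c\epsilon-K\Big)D .
\eeq
For $t\ge t_2$ we have $\ell\le\delta\ell_a$, so Eq.~(\ref{start}) gives
$M_3(a)\le KD/(\delta\ell_a)\le KD/\ell$. Equations~(\ref{upper}), (\ref{g2}) and
(\ref{prop}) then show that $g''\ge-KD/\ell^2$, whence
\[
g'(t)\ge g'(t_2)-KD\log\frac{t_*-t_2}{t_*-t}.
\]
Since $g(t_*)=0$, it follows that
\beq
G(t_2)-G(t_*)=\int_{t_2}^{t_*}(t-t_2)\,g'(t)\,dt
\ge(t_*-t_2)^2\Big(\frac c\epsilon-K\Big)D .
\eeq
For a small enough absolute $\epsilon$ this is positive, which contradicts
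Eq.~(\ref{opt}). So Eq.~(\ref{absurd}) is impossible, and iii) is proved.

Equation~(\ref{law}) changes the picture of the strongly pumped laser in two ways.
First, $x(q)$ must increase whenever $q_*-q+T^2$ is divided by $2(K/c)^2$. The
support of $\mu$ therefore meets every scale of $q_*-q$ between $T^2$ and one, and
it has at least $c\log(1/T)$ points at low $T$. The minimizer is unique, and the
measures with a bounded number of atoms form a compact set. Hence any ansatz with
fewer levels gives a strictly wrong free energy.

Second, the weight $\mu([0,q_*))$ stays above a positive constant as $T\to0$. In
the usual interpretation this is the probability that two replicas of the same
laser lock into different states. In the {\sc 1rsb} solution it vanishes
proportionally to $T$.

The constants have not been optimized, and the instability may set in very late.
The following rough estimate is not part of the proofs. At small $T$ the
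{\sc 1rsb} equations give $m\sqrt b\approx2.7$, and then
$3b\,\Gamma'(b)\approx0.49+0.012\log\beta$. This reaches one only for
$\log\beta\approx40$, which would explain why the instability was not seen in
Refs.~\cite{ACRZ,ACRZ2}. We have not proved that the {\sc 1rsb} solution remains
exact down to that point, or that the support contains an interval at positive
$T$. For real couplings, we have also not shown that the variance term in
Eq.~(\ref{Z}) can be dropped.

In conclusion, the discontinuous glass transition of the phase model and the
{\sc 1rsb} phase just below it have been established rigorously. The predicted
stability of this phase at all temperatures does not hold. The order parameter
instead obeys the scaling law (\ref{law}) throughout the glass phase, so the
hierarchy of mode-locked states becomes arbitrarily deep as the pumping grows.

\end{document}
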